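# A short proof of N=2 supersymmetry for the Hull–Strominger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez-Cónsul, De Arriba de La Hera and Garcia-Fernandez proved that every solution of the twisted Hull–Strominger system gives an embedding of the $N=2$ superconformal vertex algebra in the chiral de Rham complex of its string Courant algebroid. We give a short proof, with the same hypotheses, generators and central charge. It rests on a general criterion: in a conformal vertex superalgebra with an odd derivation $S$ satisfying $S^2=T$, a Heisenberg current $u$ generates an $N=2$ algebra as soon as $u_{(0)}^2Su=Su$. For the Hull–Strominger current this identity takes a few lines to check.

## 1. Introduction

### 1.1 The theorem

Let $(M,I)$ be a complex manifold of dimension $n\ge1$ with a Hermitian metric $g$. Put $\omega=g(I\cdot,\cdot)$ and $d^c=i(\bar\partial-\partial)$. The Lee form $\theta$ is defined by $d\omega^{n-1}=\theta\wedge\omega^{n-1}$. Let $\Psi$ be a smooth $(n,0)$-form with
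$$(-1)^{n(n-1)/2}\,i^n\,\Psi\wedge\overline\Psi=\omega^n/n!.$$
Let $P\to M$ be a principal bundle with compact structure group, whose Lie algebra $\mathfrak k$ carries a nondegenerate invariant symmetric form $\langle\,,\rangle$. Let $A$ be a connection on $P$ with curvature $F$. The *twisted Hull–Strominger system* is
$$F^{0,2}=0,\qquad dd^c\omega+\langle F\wedge F\rangle=0,\tag{1}$$
$$F\wedge\omega^{n-1}=0,\qquad d\Psi=\theta\wedge\Psi,\qquad d\theta=0.\tag{2}$$

Equations (1) give the complexified string Courant algebroid $E=(TM\oplus\operatorname{ad}P\oplus T^*M)\otimes\mathbb C$. Its anchor $\pi$ is the projection to $TM\otimes\mathbb C$. Its pairing is $\langle X+r+\xi,X+r+\xi\rangle=\xi(X)+\langle r,r\rangle$, and its bracket is
$$\begin{aligned}[X+r+\xi,\,Y+t+\eta]={}&[X,Y]-F(X,Y)+d^A_Xt-d^A_Yr-[r,t]\\&+L_X\eta-\iota_Yd\xi-\iota_Y\iota_Xd^c\omega\\&+2\langle d^Ar,t\rangle+2\langle\iota_XF,t\rangle-2\langle\iota_YF,r\rangle.\end{aligned}\tag{3}$$

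The *chiral de Rham complex* $\Omega^{\rm ch}_E$ [H, HZ1] is a sheaf of vertex superalgebras with an odd derivation $S$ whose square is the translation operator $T$. It contains the smooth functions $f$ as even elements and the sections $a,b$ of $E$ as odd elements. (We omit the parity-change symbol $\Pi$.) The function $1$ is the vacuum, the normally ordered products $:\!ff'\!:$ and $:\!fa\!:$ are the ordinary products, and
$$\begin{gathered}{}[a_\lambda b]=2\langle a,b\rangle,\qquad [Sa_\lambda b]=[a,b],\qquad [Sa_\lambda f]=\pi(a)f,\\ [a_\lambda f]=[f_\lambda f']=0,\qquad Sf=df.\end{gathered}\tag{4}$$
These are the defining relations of [AAG, §4.2], written in ordinary $\lambda$-brackets. The $\Lambda$-bracket of [HK] used there is $[a_\Lambda b]=[Sa_\lambda b]+\chi[a_\lambda b]$.

An even element $J$ and an odd element $H$ satisfy the *$N=2$ relations with central charge $c$* if
$$\begin{gathered}{}[J_\Lambda J]=-\Big(H+\frac c3\lambda\chi\Big),\qquad [H_\Lambda J]=(2T+2\lambda+\chi S)J,\\ [H_\Lambda H]=(2T+3\lambda+\chi S)H+\frac c3\lambda^2\chi.\end{gathered}\tag{5}$$

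In a holomorphic chart, put $\partial_j=\partial/\partial z_j$, $\bar\partial_j=\partial/\partial\bar z_j$ and
$$e^j=g^{-1}d\bar z_j+d\bar z_j,\qquad e_j=\bar\partial_j+g\bar\partial_j .$$
These are frames of the isotropic subbundles
$$\ell=\{X+gX: X\in T^{1,0}\},\qquad \bar\ell=\{X+gX: X\in T^{0,1}\},$$
and $\langle e^j,e_k\rangle=\delta^j_k$. Repeated indices are summed. The projections of $a\in E$ to $\ell$ and $\bar\ell$ are $a_\ell=\langle a,e_j\rangle e^j$ and $a_{\bar\ell}=\langle a,e^j\rangle e_j$. Call the chart *adapted* if $\Psi=e^\phi dz_1\wedge\dots\wedge dz_n$ with $d\phi=\theta$.

From now on juxtaposition denotes the normally ordered product, nested from the right. Thus $abv$ means $:\!a:\!bv\!:\,:$.

**Theorem 1** ([AAG, Theorem 1.1]). *Let $(\Psi,\omega,A)$ solve* (1) *and* (2). *Then adapted charts cover $M$, and in these charts the expressions*
$$\begin{aligned}J={}&\tfrac i2\,e^je_j+iS\theta,\\ H={}&\tfrac12\big(e_jSe^j+e^jSe_j\big)-T\theta_\ell\\&+\tfrac14\big(e_je^k[e^j,e_k]+e^je_k[e_j,e^k]-e_je_k[e^j,e^k]-e^je^k[e_j,e_k]\big)\end{aligned}$$
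*define global sections of $\Omega_E^{\rm ch}$. They satisfy* (5) *with $c=3n$, and they induce an embedding of the $N=2$ superconformal vertex algebra of central charge $3n$ in $\Omega^{\rm ch}_E(M)$.*

Nothing is lost by assuming $I$ integrable. For a $(1,0)$-form $\beta$, differentiating $\beta\wedge\Psi=0$ and using (2) gives $(d\beta)^{0,2}=0$.

### 1.2 Previous work

$N=2$ structures on the chiral de Rham complex were constructed for Calabi–Yau manifolds in [MSV, BHS, H], and for generalized Calabi–Yau geometries in [HZ1, HZ2]. Homogeneous solutions of the Killing spinor equations were treated in [AAG0].

The only proof of Theorem 1 that I know of is the one in [AAG]. It expands $[H_\Lambda J]$ by Wick's formula, over two long appendices, and obtains the desired answer plus error terms. One error term is identified with a "torsion bivector", and then with the $(2,0)$-part of the Bismut Ricci form, which vanishes for solutions. The other is removed by the Jacobi identity.

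It is well known that some of the $N=2$ relations imply the others; see Getzler [Ge, Lemma 3.2], Figueroa-O'Farrill [F, §3] and Heluani–Zabzine [HZ1, Lemma A.1]. These criteria take the brackets of the supercurrents, or $[H_\Lambda J]$, as input, and that is the hard computation here. A related characterization by Creutzig–Suh–Yoon [CSY] starts from an $N=1$ superconformal vector for which the current is primary. In our situation neither property of $H$ is known in advance.

### 1.3 What is new

The new ingredients are Propositions 3 and 4.

- Proposition 3 derives all the relations (5) from two identities for the current $u=-iJ$: that $[u_\lambda u]$ is a scalar multiple of $\lambda$, and that $u_{(0)}^2Su=Su$.
- Proposition 4 checks these identities. Since $u_{(0)}$ is a derivation, the second one needs little more than the Leibniz rule. The formula for $H$ comes out along the way.

No bracket of two supercurrents is expanded, and no error terms arise. The proof of Theorem 1 uses no spinors, Bismut connection or torsion bivector.

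The generators, frames and charts, the conditions (14), and the gluing argument are taken from [AAG], which builds on [HZ1, HZ2]. Everything we need about them is proved below, and no lemma of [AAG] is used. Beyond the objects in the statement, we quote three general facts: the local form of a transitive Courant algebroid, the Kac–Todorov conformal vector, and, for injectivity only, the simplicity of the universal $N=2$ algebra for $c\geq3$.

## 2. Preliminaries

We use the standard rules of a vertex superalgebra [K]. With $[a_\lambda b]=\sum_{m\ge0}\frac{\lambda^m}{m!}a_{(m)}b$ and $s=(-1)^{|a||b|}$, they are:

- sesquilinearity: $[Ta_\lambda b]=-\lambda[a_\lambda b]$ and $[a_\lambda Tb]=(\lambda+T)[a_\lambda b]$;
- skew-symmetry: $[b_\lambda a]=-s[a_{-\lambda-T}b]$;
- the Jacobi identity: $[a_\mu[b_\lambda v]]=[[a_\mu b]_{\lambda+\mu}v]+s[b_\lambda[a_\mu v]]$;
- Wick's formula: $[a_\lambda\, bv]=[a_\lambda b]v+s\,b[a_\lambda v]+\int_0^\lambda[[a_\lambda b]_\mu v]\,d\mu$;
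- quasi-commutativity: $ab-s\,ba=\int_{-T}^0[a_\lambda b]\,d\lambda$, and $abv-s\,bav=(ab-s\,ba)v$;
- quasi-associativity: $(ab)v=\sum_{m\ge0}\big(a_{(-1-m)}b_{(m-1)}v+s\,b_{(-2-m)}a_{(m)}v\big)$.

The operator $S$ and every zero mode $a_{(0)}$ commute with $T$. They are superderivations of both the product and the $\lambda$-bracket.

For sections $a,b$ of $E$ and a function $f$, the last two rules and (4) give $af=fa$ and
$$ab+ba=2T\langle a,b\rangle,\qquad (Sa)b=b\,Sa+T[a,b],\tag{6}$$
$$(fa)b=a(fb)+2(Tf)\langle a,b\rangle.\tag{7}$$

Call a vertex superalgebra $V$ with an odd derivation $S$, $S^2=T$, *conformally graded* if the following hold: $V=\bigoplus_{\Delta\in\frac12\mathbb Z_{\ge0}}V_\Delta$, the operator $S$ raises the weight $\Delta$ by $\frac12$, and some $L\in V$ satisfies $L_{(0)}=T$ and $L_{(1)}|_{V_\Delta}=\Delta$. Then $a_{(m)}b$ has weight $\Delta_a+\Delta_b-m-1$. Moreover,
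$$T\text{ is injective on }V_1.\tag{8}$$
Indeed, $TZ=0$ gives $\lambda[Z_\lambda L]=0$. Hence $[L_\lambda Z]=0$, and for $Z\in V_1$ we get $Z=L_{(1)}Z=0$.

The following routine lemma serves only to provide weights and (8).

**Lemma 2.** *For small open $U\subset M$, the subalgebra $V\subset\Omega^{\rm ch}_E(U)$ generated by all $f$, $a$ and $Sa$ is conformally graded. These generators have weights $0$, $\frac12$ and $1$.*

*Proof.* Every transitive Courant algebroid is locally isomorphic to an untwisted one, with trivial Lie algebra bundle, trivial connection and zero three-form [CD, Proposition 6]. So, for real coordinates $x^k$, the bundle $E|_U$ has a frame consisting of sections $p_k$ lifting $\partial/\partial x^k$, the forms $dx^k$, and a basis of a Lie algebra $\mathfrak g\cong\mathfrak k\otimes\mathbb C$ of sections of $\ker\pi$. Apart from those within $\mathfrak g$, all brackets and pairings of frame elements vanish, except for $2\langle p_k,dx^m\rangle=\delta_k^m$.

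By (4), $V$ is generated by three mutually commuting families:

- the functions and the $Sp_k$, a $\beta\gamma$-system;
- the $p_k$ and $dx^k$, a $bc$-system;
- the $t$ and $St$ for $t\in\mathfrak g$, the super-affine algebra of $(\mathfrak g,2\langle\,,\rangle)$.

The super-affine algebra of a reductive Lie algebra with a nondegenerate invariant form has the Kac–Todorov conformal vector $L_{\mathfrak g}$, for which $t$ and $St$ have weights $\frac12$ and $1$ ([KT]; see also [Ge, §1]). Add the usual free-field conformal vectors:
$$L=(Tx^k)Sp_k+\tfrac12\big((Tdx^k)p_k+(Tp_k)dx^k\big)+L_{\mathfrak g}.$$
Then $[L_\lambda v]=(T+\Delta\lambda)v$ for each member $v$ of the three families, with the stated weight $\Delta$. For a function this is the chain rule
$$Tf=S\Big(\frac{\partial f}{\partial x^k}\,dx^k\Big)=\frac{\partial f}{\partial x^k}\,Tx^k,$$
where the second derivatives drop out because the $dx^k$ anticommute.

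The $\mathbb C[T]$-span of the three families is closed under $\lambda$-brackets, so normally ordered monomials in it span $V$. Hence $L_{(0)}=T$, and $L_{(1)}$ grades $V$ by $\frac12\mathbb Z_{\ge0}$. The derivation $S$ raises weight by $\frac12$ on the three families, hence on $V$. Expanding $a$ in the frame shows that $a\in V_{1/2}$. ∎

## 3. A criterion for N=2 supersymmetry

**Proposition 3.** *Let $V$ be conformally graded and let $u\in V_1$ be even. Put*
$$N=u_{(0)},\qquad G=Su,\qquad H=-NG.$$
*Suppose that $[u_\lambda u]=\kappa\lambda$ with $\kappa\in\mathbb C$, and that $N^2G=G$. Then $J=iu$ and $H$ satisfy* (5) *with $c=3\kappa$.*

*Proof.* The derivation $N$ satisfies $Nu=0$, $NG=-H$ and $NH=-G$.

*Step 1: brackets with $u$.* Since there are no negative weights, $[u_\lambda G]=-H+\lambda w$ for some $w$. By skew-symmetry, $[G_\lambda u]=H+(\lambda+T)w$. The sum of these two brackets is $S[u_\lambda u]=0$, so $w=0$. This gives the first identity below, and applying $N$ to it gives the second:
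$$[G_\lambda u]=H,\qquad [H_\lambda u]=G.\tag{9}$$

*Step 2: the Jacobi identity.* Put $Q(\lambda)=[H_\lambda G]$. Applying $S$ to (9), and using $SG=Tu$, gives
$$[G_\lambda G]=-SH-\kappa\lambda^2,\qquad [SH_\lambda u]=Tu+Q(\lambda).\tag{10}$$
By (9), (10) and skew-symmetry, the identity $[u_\mu[G_\lambda G]]=[[u_\mu G]_{\lambda+\mu}G]+[G_\lambda[u_\mu G]]$ reads
$$Tu+Q(-\mu-T)=-Q(\lambda+\mu)-Q(-\lambda-T).$$
Applying $\partial_\lambda\partial_\mu$ shows that $Q''=0$. So $Q=Q_0+\lambda Q_1$, and the identity becomes $3Q_0=2TQ_1-Tu$. Equivalently,
$$Tu-Q_0=\tfrac23\,TZ,\qquad\text{where } Z=2u-Q_1\in V_1.\tag{11}$$

*Step 3: $Z=0$.* Consider the odd derivation $D=S-H_{(0)}$. By (9) and (11), $Du=0$ and $DG=\frac23TZ$. Applying $D$ to (9) gives
$$[DG_\lambda u]=DH,\qquad [DH_\lambda u]=DG.$$
The left side of the first equation is $-\frac23\lambda[Z_\lambda u]$, which vanishes at $\lambda=0$. So $DH=0$, and the second equation gives $DG=0$. Thus $TZ=0$, and $Z=0$ by (8). Now (10) and (11) give
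$$[H_\lambda G]=(T+2\lambda)u,\qquad [SH_\lambda u]=2(T+\lambda)u.\tag{12}$$
In particular $[u_\lambda SH]=2\lambda u$, so $N(SH)=0$.

*Step 4: the brackets of $H$.* Applying $N$ to the first identity in (12) gives $[H_\lambda H]=-[G_\lambda G]$. Applying $S$ to it instead gives
$$[SH_\lambda G]=[H_\lambda Tu]+(T+2\lambda)G=(2T+3\lambda)G.$$
Apply $N$ to this last identity, and use (10) in the previous one. We obtain
$$[H_\lambda H]=SH+\kappa\lambda^2,\qquad [SH_\lambda H]=(2T+3\lambda)H.\tag{13}$$

The six components of (5) are $[u_\lambda u]=\kappa\lambda$, the two identities (9), the second identity in (12), and the two identities (13). ∎

## 4. The current

This section and the next use only equations (1). We work in an arbitrary small connected holomorphic chart.

**Proposition 4.** *Let $\varepsilon$ be a section of $E$ with $[\varepsilon,\cdot\,]=0$. Suppose that*
$$[\ell,\ell]\subset\ell,\qquad[\bar\ell,\bar\ell]\subset\bar\ell,\qquad \tfrac12[e^j,e_j]=\varepsilon-\varepsilon_\ell.\tag{14}$$
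*Then the expressions $J,H$ of Theorem 1, with $\theta$ replaced by $-\varepsilon$, satisfy* (5) *with $c=3n+6\langle\varepsilon,\varepsilon\rangle$.*

*Proof.* By Lemma 2 we may apply Proposition 3 to $u=u_0-S\varepsilon$, where $u_0=\frac12e^je_j$.

*The action of $N=u_{(0)}$.* For a section $a$ of $E$, Wick's formula gives
$$[a_\lambda u_0]=a_{\bar\ell}-a_\ell,\qquad [Sa_\lambda u_0]=\tfrac12\big([a,e^k]e_k+e^k[a,e_k]\big)+\lambda\langle[a,e^k],e_k\rangle.$$
Also $[S\varepsilon_\lambda a]=[\varepsilon,a]=0$, and applying $S$ to this gives $[S\varepsilon_\lambda Sa]=2\lambda\langle\varepsilon,a\rangle$. By skew-symmetry and (6), therefore,
$$[u_\lambda a]=Na=a_\ell-a_{\bar\ell},\qquad N(Sa)=\tfrac12\big(e_k[a,e^k]-e^k[a,e_k]\big).\tag{15}$$
In particular $Ne^j=e^j$ and $Ne_j=-e_j$.

*The bracket $[u_\lambda u]$.* By (15) and Wick's formula, $[u_\lambda u_0]=\frac12\int_0^\lambda[{e^j}_\mu e_j]\,d\mu=n\lambda$. Since $S\varepsilon$ commutes with $u_0$,
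$$[u_\lambda u]=\big(n+2\langle\varepsilon,\varepsilon\rangle\big)\lambda .$$
The coefficient is constant, because $d\langle\varepsilon,\varepsilon\rangle=[\varepsilon,\varepsilon]=0$.

*The identity $N^2G=G$.* Elements $x,y,z$ of the frame $\{e^j,e_j\}$ have constant pairings. By the Courant axioms, $[x,y]=-[y,x]$ and $\langle[x,y],z\rangle$ is totally antisymmetric. By (6) and quasi-commutativity, $xyv=-yxv$ for every $v$. Define
$$B_+=e^jSe_j,\qquad B_-=e_jSe^j,\qquad C_+=e^je^k[e_j,e_k],\qquad C_-=e_je_k[e^j,e^k],$$
$$C=e_je^k[e^j,e_k]=e^je_k[e_j,e^k].$$
The two expressions for $C$ agree by these antisymmetries.

The Leibniz rule, (15) and the involutivity in (14) give
$$NB_\pm=\pm\big(B_\pm+\tfrac12C-\tfrac12C_\pm\big),\qquad NC_\pm=\pm C_\pm.\tag{16}$$
In $NC$ the contributions of the first two factors cancel. Permuting cyclically, and using involutivity again, we find
$$\begin{aligned}NC&=e_je^ke^m\langle[e^j,e_k],e_m\rangle-e_je^ke_m\langle[e^j,e_k],e^m\rangle\\&=e^ke^me_j\langle[e_k,e_m],e^j\rangle-e_me_je^k\langle[e^m,e^j],e_k\rangle\\&=C_+-C_-.\end{aligned}\tag{17}$$

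By (6) and the last condition in (14),
$$G=Su=\tfrac12(B_--B_+)+T\big(\tfrac12[e^j,e_j]-\varepsilon\big)=\tfrac12(B_--B_+)-T\varepsilon_\ell .$$
Since $N\varepsilon_\ell=\varepsilon_\ell$, equation (16) gives
$$H=-NG=\tfrac12(B_++B_-)+\tfrac14(2C-C_+-C_-)+T\varepsilon_\ell .$$
This is the expression for $H$ in the statement. Finally, by (16) and (17),
$$NH=\Big(\tfrac12(B_+-B_-)-\tfrac14(C_+-C_-)\Big)+\tfrac14(C_+-C_-)+T\varepsilon_\ell=-G.$$
So $N^2G=G$, and Proposition 3 applies. ∎

## 5. The geometry

Write $\omega=ig_{k\bar j}\,dz_k\wedge d\bar z_j$. Put $h=\log\det(g_{k\bar j})$ and $X^j=g^{-1}d\bar z_j=g^{m\bar j}\partial_m$. The contraction $\Lambda_\omega F=-iF(X^j,\bar\partial_j)$ vanishes exactly when $F\wedge\omega^{n-1}=0$.

**Lemma 5.** *Assume* (1). *In every holomorphic chart, the conditions* (14) *hold with*
$$\varepsilon=\theta^{0,1}-\theta^{1,0}-\bar\partial h-\tfrac i2\Lambda_\omega F.\tag{18}$$

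*Proof.* Put $\sigma X=X+i\,\iota_X\omega$. This equals $X+gX$ on $T^{0,1}$ and $X-gX$ on $T^{1,0}$. Since $i\,d\omega-d^c\omega=2i\,\partial\omega$, formula (3) and Cartan's formula give
$$[\sigma X,\sigma Y]=\sigma[X,Y]+2i\,\partial\omega(X,Y,\cdot)-F(X,Y).\tag{19}$$
For $X,Y$ of type $(0,1)$ the last two terms vanish. So $\bar\ell=\sigma T^{0,1}$ is involutive, and by conjugation so is $\ell$.

Next we recall the coordinate formula for $\theta$. The form $\iota_{X^j}\omega^n$ is a constant multiple of $d\bar z_j\wedge\omega^{n-1}$, so $d\,\iota_{X^j}\omega^n=\theta(X^j)\,\omega^n$. This says that $\theta(X^j)=e^{-h}\partial_m(e^hg^{m\bar j})$, or
$$\theta(\partial_k)=\partial_kh-g^{m\bar j}\partial_mg_{k\bar j}=g^{m\bar j}\big(\partial_kg_{m\bar j}-\partial_mg_{k\bar j}\big).\tag{20}$$
Put $\alpha=\bar\partial h-\theta^{0,1}$. By (20) and its conjugate,
$$g[X^j,\bar\partial_j]=g^{m\bar j}(\bar\partial_jg_{m\bar k})\,d\bar z_k=\alpha,$$
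$$i\,\partial\omega(X^j,\bar\partial_j,\cdot)=g^{m\bar j}\big(\partial_mg_{k\bar j}-\partial_kg_{m\bar j}\big)dz_k=-\theta^{1,0}.$$

Now $e_j=\sigma\bar\partial_j$ and $e^j=\sigma X^j+2\,d\bar z_j$, while $[d\bar z_j,\cdot\,]=0$ by (3). Hence (19) gives
$$\tfrac12[e^j,e_j]=\tfrac12(g^{-1}\alpha-\alpha)-\theta^{1,0}-\tfrac i2\Lambda_\omega F.$$
This equals $\varepsilon-\varepsilon_\ell$, because $\varepsilon=-\alpha-\theta^{1,0}-\frac i2\Lambda_\omega F$ and $\varepsilon_\ell=-\frac12(g^{-1}\alpha+\alpha)$. ∎

**Lemma 6.** *If the transition map between two holomorphic charts has locally constant Jacobian determinant, then $e^je_j$ is the same in both charts.*

*Proof.* The frames are related by $\tilde e^j=R^j_ke^k$ and $e_k=R^j_k\tilde e_j$, where $R$ is the conjugate of the Jacobian matrix. By (7),
$$\tilde e^j\tilde e_j=e^k(R^j_k\tilde e_j)+2(TR^j_k)\langle e^k,\tilde e_j\rangle=e^ke_k+2\operatorname{tr}(R^{-1}TR).$$
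The functions generate a commutative vertex algebra, that is, a commutative associative algebra with derivation $T$. So Jacobi's formula applies, and $\operatorname{tr}(R^{-1}TR)=(\det R)^{-1}T\det R=0$. ∎

## 6. Proof of Theorem 1

*Adapted charts.* By (2), locally $\theta=d\phi$, and $e^{-\phi}\Psi$ is closed. So $e^{-\phi}\Psi=f\,dw_1\wedge\dots\wedge dw_n$ in holomorphic coordinates, with $f$ holomorphic and nowhere zero. Replacing $w_1$ by $\int f\,dw_1$ gives an adapted chart. Between two adapted charts the Jacobian determinant is $e^{\phi-\tilde\phi}$, which is locally constant.

*The relations.* In an adapted chart the normalization of $\Psi$ says that $e^h=|e^\phi|^2$, so $dh=2\theta$. Also $\Lambda_\omega F=0$. Thus (18) reduces to $\varepsilon=-\theta$. This is a closed one-form, so $[\varepsilon,\cdot\,]=0$ by (3), and $\langle\varepsilon,\varepsilon\rangle=0$. By Lemma 5 and Proposition 4, $J$ and $H$ satisfy (5) locally with $c=3n$.

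*Gluing.* By Lemma 6, $J$ is a global section. Hence so is $H=J_{(0)}SJ$. The relations (5) are local, so they hold globally. They define a homomorphism from the universal $N=2$ vertex algebra of central charge $3n$ to $\Omega^{\rm ch}_E(M)$.

*Injectivity.* By Gorelik and Kac [GK, Corollary 9.1.5(ii)], the universal $N=2$ vertex algebra is simple unless $c=3-6p/q$ with $p,q$ coprime positive integers and $q\ge2$. All these values are less than $3$, whereas $3n\ge3$. Our homomorphism sends the vacuum to $1\neq0$, so it is injective. ∎

## 7. The coupled Hermitian–Einstein case

The same argument gives the second theorem of [AAG, §4.4]. Its hypothesis is that $M$ has a holomorphic volume form $\Omega$ and that the coupled Hermitian–Einstein equation holds. In classical terms [GG, Proposition 4.9], this equation consists of (1) together with
$$[\Lambda_\omega F,\cdot\,]=0,\qquad d^A\Lambda_\omega F=0,\qquad\rho_B+\langle\Lambda_\omega F,F\rangle=0.\tag{21}$$
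Here the bracket is that of $\operatorname{ad}P$, and $\rho_B=dd^c\log\|\Omega\|_\omega-dd^*\omega$ is the Bismut Ricci form.

**Corollary 7.** *Let $M$ be connected, with holomorphic volume form $\Omega$, and assume* (1) *and* (21). *Put*
$$\varepsilon=d\log\|\Omega\|_\omega+i\big(d^*\omega-d^c\log\|\Omega\|_\omega\big)-\tfrac i2\Lambda_\omega F.$$
*Use charts with $\Omega=dz_1\wedge\dots\wedge dz_n$, and replace $\theta$ by $-\varepsilon$ in the formulas of Theorem 1. Then $J$ and $H$ are global sections, and they satisfy* (5) *with*
$$c=3n-\tfrac32\langle\Lambda_\omega F,\Lambda_\omega F\rangle.$$

*Proof.* In these charts $h=-2\log\|\Omega\|_\omega$. Together with the standard identity $i\,d^*\omega=\theta^{0,1}-\theta^{1,0}$, this shows that $\varepsilon$ is the section (18).

Write $\varepsilon=r+\xi$, where $r=-\frac i2\Lambda_\omega F$ and $\xi$ is a one-form. Then $d\xi=-i\rho_B$. By (21), $r$ is central and parallel, and $d\xi+2\langle F,r\rangle=0$. So $[\varepsilon,\cdot\,]=0$ by (3). Now apply Lemma 5, Proposition 4 and Lemma 6, noting that $\langle\varepsilon,\varepsilon\rangle=\langle r,r\rangle$. ∎

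These relations are what [AAG] establishes in this case. As in §6, the resulting homomorphism is injective whenever $c$ is not one of the exceptional values of Gorelik and Kac.
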